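# An elementary proof that punctured-torus bundles are distinguished by their finite solvable quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bridson, Reid and Wilton that the groups $F_2\rtimes\mathbb Z$ are distinguished from one another by their finite quotients. It uses a substitution on four letters, the trace of a $5\times5$ matrix, and a limit of $2\times2$ matrices. It does not use the congruence subgroup property, omnipotence or 3-manifold theory. It also shows that solvable quotients suffice.

## 1. Introduction

Let $F$ be free on $a,b$. By Nielsen's theorem, abelianisation identifies $\operatorname{Out}(F)$ with $\mathrm{GL}_2(\mathbb Z)$. For $\phi\in\operatorname{Aut}(F)$, let $\Gamma_\phi=F\rtimes_\phi\langle t\rangle$, and let $M_\phi$ be the corresponding once-punctured torus bundle. Both depend only on the matrix of $\phi$ up to conjugacy and inversion.

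**Theorem.** *Let $\phi,\psi\in\operatorname{Aut}(F)$ have matrices $A,B$. Suppose that $\Gamma_\phi$ and $\Gamma_\psi$ have the same finite solvable quotients, as they do if their profinite completions are isomorphic. Then $A$ is conjugate to $B$ or $B^{-1}$ in $\mathrm{GL}_2(\mathbb Z)$. Hence $\Gamma_\phi\cong\Gamma_\psi$, and $M_\phi$ is homeomorphic to $M_\psi$.*

For profinite completions this is Theorem A of Bridson–Reid–Wilton [BRW]. The alternative $B^{-1}$ is not printed there, but it is necessary. Indeed $\Gamma_\psi\cong\Gamma_{\psi^{-1}}$ always, while $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and its inverse have different traces.

### Previous proofs

The main case is that of *hyperbolic* matrices, those with no eigenvalue of modulus 1. I know of two earlier approaches.

The argument of [BRW] rests on two substantial theorems. One is Asada's congruence subgroup property for $\operatorname{Out}(F)$ [A], reproved in [BER, BL]. The other is omnipotence of virtually free groups [W, BW]. The argument also uses the assertion [BRW, Lemma 2.5] that the monodromies generate the same subgroup of $\operatorname{Out}(F/N)$, for $N$ characteristic of finite index. An isomorphism of completions only makes these subgroups conjugate, by an element not known in advance to come from $\operatorname{Out}(F)$. So that step needs further justification.

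Ueki [U, Theorem 1.2] instead deduces the hyperbolic case from Xu's deep theorem that lattices in $\mathrm{PSL}_2(\mathbb C)$ are profinitely rigid among themselves [X].

### What is new

The proof below replaces all of these inputs by direct calculation, and it allows an arbitrary profinite conjugator. The strengthening to solvable quotients also appears to be new.

In outline, an isomorphism of completions conjugates $A$ to $B^{\pm1}$ by some $g\in\mathrm{GL}_2(\widehat{\mathbb Z})$. On a subgroup of index four in $F$, the monodromies act as substitutions. A trace calculation matches their periodic orbits and preserves a certain weight. Orbits of nearly maximal weight are nearly constant. This forces $g$ to be an integer matrix times a profinite power of $B$.

Several ingredients have antecedents.

- Lemma 4 is an elementary case of Liu's invariance of twisted Lefschetz numbers [L, §8].
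- The weight comes from the Burau representation of the three-strand braid group. The positivity behind Lemma 3 is familiar from $q$-deformed continued fractions [MO].
- The equality $\lambda=\pm1$ in §6 is known in much greater generality by work of Liu, Xu and Hanany; see [Ha].
- The ordering trick in Lemma 2 goes back to Higman [Hi].
- The non-hyperbolic case follows the approach of [BRW].

### Conventions and standard facts

A hat denotes the prosolvable completion. A reader who wants only the original theorem may read it as the profinite completion, and nothing changes. Maps between completions are continuous. We write $\bar\gamma\in\widehat{\mathbb Z}^2$ for the abelianised image of $\gamma\in\widehat F$, and $\iota_f(\gamma)=f\gamma f^{-1}$. The group $\widehat{\mathbb Z}/\mathbb Z$ is torsion-free; equivalently, $\mathbb Q\cap\widehat{\mathbb Z}=\mathbb Z$ inside $\mathbb Q\otimes\widehat{\mathbb Z}$.

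Besides Nielsen's theorem, we use two classical facts.

- Finitely generated profinite groups with the same finite quotients are isomorphic [RZ, §3.2].
- A matrix in $\mathrm{SL}_2(\mathbb Z)$ of trace greater than 2 is conjugate to a product of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ in which both occur. This is the continued fraction normal form [G, §2].

## 2. Profinite powers of a hyperbolic matrix

A hyperbolic $B\in\mathrm{GL}_2(\mathbb Z)$ has an expanding and a contracting eigenline in $\mathbb R^2$. Neither contains a nonzero rational vector. The power $B^\kappa\in\mathrm{GL}_2(\widehat{\mathbb Z})$ is defined for every $\kappa\in\widehat{\mathbb Z}$.

**Lemma 1.** *Let $B$ be hyperbolic. Suppose that $v_0+\sum_{i=1}^sB^{\kappa_i}v_i=0$, with $v_0,\dots,v_s\in\mathbb Z^2$ and all $\kappa_i\in\widehat{\mathbb Z}\setminus\mathbb Z$. Then $v_0=0$.*

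*Proof.* Let $n=N!$, and let $k_i\in[0,n)$ be the residue of $\kappa_i$ modulo $n$. Since $\kappa_i\notin\mathbb Z$, both $k_i$ and $n-k_i$ tend to infinity with $N$. Reducing the relation modulo $(1-B^n)\widehat{\mathbb Z}^2$ shows that
$$(1-B^n)^{-1}\Big(v_0+\sum_i B^{k_i}v_i\Big)\in\mathbb Z^2 .$$

Diagonalise $B$ over $\mathbb R$ and let $N\to\infty$. Each $(1-B^n)^{-1}B^{k_i}$ tends to $0$. The matrix $(1-B^n)^{-1}$ tends to the projection onto the contracting line along the expanding line. So the projection of $v_0$ is an integer vector, and therefore zero. Then $v_0$ lies on the expanding line, so $v_0=0$. ∎

Let $V_B\subset\widehat{\mathbb Z}^2$ be the set of finite sums $\sum B^{\kappa_i}v_i$ with $\kappa_i\in\widehat{\mathbb Z}$ and $v_i\in\mathbb Z^2$.

**Lemma 2.** *Let $A,B$ be hyperbolic, and let $g\in\mathrm{GL}_2(\widehat{\mathbb Z})$ satisfy $gA=Bg$. Suppose that $g$ maps some nonzero integer vector into $V_B$, and that $g^{-1}$ maps some nonzero integer vector into $V_A$. Then $A$ and $B$ are conjugate in $\mathrm{GL}_2(\mathbb Z)$.*

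*Proof.* Write $gv=\sum B^{\kappa_i}v_i$ with $v\in\mathbb Z^2$ nonzero. Collect terms so that the $v_i$ are nonzero and the $\kappa_i$ are distinct modulo $\mathbb Z$.

Define $X_i\in\mathrm{GL}_2(\mathbb Q)$ by sending the basis $v,Av$ to the basis $v_i,Bv_i$. Since $A$ and $B$ have the same characteristic polynomial, $X_iA=BX_i$. Evaluating on $v$ and $Av$ gives $g=\sum B^{\kappa_i}X_i$ over $\mathbb Q\otimes\widehat{\mathbb Z}$. In the same way $g^{-1}=\sum A^{\mu_j}Y_j$, with $Y_j\in\mathrm{GL}_2(\mathbb Q)$ and the $\mu_j$ distinct modulo $\mathbb Z$. Thus
$$1=\sum_{i,j}B^{\kappa_i+\mu_j}X_iY_j .$$

Give the torsion-free abelian group $\widehat{\mathbb Z}/\mathbb Z$ a translation-invariant total order. The largest class $\kappa_i+\mu_j$ comes from exactly one pair $(i,j)$. Suppose this class is nonzero. Multiply the equation by $B^{-\kappa_i-\mu_j}$, clear denominators, and apply Lemma 1 to each column. This gives $X_iY_j=0$, which is false.

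So the largest class is zero, and likewise so is the smallest. Hence each sum has a single term. Then $X_1=B^{-\kappa_1}g$ lies in $\mathrm{GL}_2(\mathbb Q)\cap\mathrm{GL}_2(\widehat{\mathbb Z})=\mathrm{GL}_2(\mathbb Z)$, and it conjugates $A$ to $B$. ∎

## 3. A substitution on four letters

The two elementary matrices in §1 are the matrices of the automorphisms
$$L:\ a\mapsto a,\ b\mapsto ba,\qquad\qquad R:\ a\mapsto ab,\ b\mapsto b .$$
Call a product of $L$'s and $R$'s *positive* if both occur.

Let $K$ be the kernel of $F\to(\mathbb Z/2)^2$. Its closure in $\widehat F$ is $\widehat K$, a characteristic subgroup. Put
$$c=aba^{-1}b^{-1},\quad a_+=a^2,\quad a_-=ba^2b^{-1},\quad b_+=ab^2a^{-1},\quad b_-=b^2 .$$
These five elements form a basis of $K$, because the Schreier basis for the transversal $\{1,a,b,ab\}$ is $a_+,\ c^{-1},\ b_-,\ ca_-,\ b_+$. From $(ab)^2=ca_-b_-$ and $(ba)^2=c^{-1}b_+a_+$ we obtain
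$$
\begin{gathered}
L\text{ fixes }c,a_+,a_-,\qquad R\text{ fixes }c,b_+,b_-,\\
L(b_+)=R(a_+)=c\,a_-b_-,\qquad L(b_-)=R(a_-)=c^{-1}b_+a_+ .
\end{gathered}\tag{1}
$$
Hence $L$ and $R$ preserve the *weight* homomorphism $w:K\to\mathbb Z$ given by
$$w(c)=3,\qquad w(a_\pm)=w(b_\pm)=\pm1 .$$
We also write $w$ for its extension $\widehat K\to\widehat{\mathbb Z}$.

We reserve the word *letter* for $a_\pm$ and $b_\pm$. No inverse of a letter appears in (1), so letters never cancel.

Let $\psi=\sigma_m\cdots\sigma_1$ with $\sigma_i\in\{L,R\}$. An *itinerary* for $\psi$ is a sequence of letters $x_0,\dots,x_m$ such that $x_i$ occurs in $\sigma_i(x_{i-1})$. Itineraries from $x$ to $y$ correspond bijectively to occurrences of $y$ in $\psi(x)$. The *prefix* of an itinerary is the part of the word $\psi(x)$ before that occurrence, viewed in $K$. Prefixes compose by the rule
$$\alpha(x)=u\,y\cdots,\quad \beta(y)=u'y'\cdots\quad\Longrightarrow\quad\beta\alpha(x)=\beta(u)\,u'\,y'\cdots.\tag{2}$$

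An itinerary is *closed* if $x_m=x_0$, and *pure* if it contains neither $b_+$ nor $b_-$. Let $P(\psi)$ be the finite family of prefixes of closed itineraries, with multiplicity.

**Lemma 3.** *Let $\psi$ be positive, with $r$ factors equal to $R$.*

*(a) If a closed itinerary has prefix $p$, and exactly $d$ of $x_1,\dots,x_m$ lie in $\{b_+,b_-\}$, then $2w(p)=r-d$.*

*(b) Exactly one pure itinerary starts at each of $a_+$ and $a_-$. Both are closed if $r$ is even.*

*(c) For all large $n$, every letter $x$ occurs at least twice in $\psi^n(x)$.*

*Proof.* (a) Set $h(a_-)=0$, $h(b_-)=1$, $h(a_+)=5$ and $h(b_+)=6$. We claim that if $\sigma\in\{L,R\}$ and $\sigma(x)=u\,y\cdots$, then
$$2w(u)=\big([\sigma=R]+h(x)\big)-\big([y\in\{b_+,b_-\}]+h(y)\big),$$
where a square bracket is 1 if its condition holds and 0 otherwise. Both sides vanish if $\sigma$ fixes $x$. The remaining cases are these.

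| $(\sigma,x)$ | $y$ | $u$ | $2w(u)$ | right side |
|---|---|---|---|---|
| $(L,b_+)$ or $(R,a_+)$ | $a_-$ | $c$ | $6$ | $6-0$ |
| $(L,b_+)$ or $(R,a_+)$ | $b_-$ | $ca_-$ | $4$ | $6-2$ |
| $(L,b_-)$ or $(R,a_-)$ | $b_+$ | $c^{-1}$ | $-6$ | $1-7$ |
| $(L,b_-)$ or $(R,a_-)$ | $a_+$ | $c^{-1}b_+$ | $-4$ | $1-5$ |

Now sum along the closed itinerary. The weights add, by (2), and the $h$-terms cancel.

(b) In a pure itinerary, $L$ takes $a_\pm$ to $a_\pm$ and $R$ takes $a_\pm$ to $a_\mp$.

(c) Apply the factors of $\psi^n$ to a letter one at a time. After the first $L$, the word contains $a_+$ or $a_-$. Once an $R$ has then been followed by an $L$, it contains both. After the next $R$ it contains all four letters. By (1), each of these three properties persists. So for some $n_0$ and all $n\ge n_0$, the image of every letter under $\psi^n$ contains all four letters. Any $n\ge2n_0$ will do. ∎

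## 4. A trace calculation

**Lemma 4.** *Let $\phi,\psi$ be positive. Suppose that $\theta\phi=\iota_f\psi\theta$, with $\theta\in\operatorname{Aut}(\widehat F)$ and $f\in\widehat K$. Let $\pi$ be a homomorphism from $\widehat K$ to a profinite abelian group $C$, with $\pi\psi=\pi$. Then*
$$\{\pi(\theta(u)):u\in P(\phi)\}=\{\pi(fp):p\in P(\psi)\}.$$

*Proof.* Both sets are finite, so we may assume that $C$ is finite. Choose a finite field $\mathbb F$ that contains the $|C|$-th roots of unity and has characteristic greater than $|C|$, $|P(\phi)|$ and $|P(\psi)|$. Let $\chi:\widehat K\to\mathbb F^\times$ be the composite of $\pi$ with a character of $C$.

Let $Z(\chi)$ be the space of continuous maps $z:\widehat K\to\mathbb F$ with
$$z(\gamma\delta)=z(\gamma)+\chi(\gamma)z(\delta).$$
This condition says that $(z,\chi)$ is a homomorphism to the finite solvable group $\mathbb F\rtimes\mathbb F^\times$. So the values of $z$ on the five basis elements are coordinates on $Z(\chi)$.

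Consider the operator $z\mapsto z\circ\psi$. It fixes the coordinate $z(c)$. For a letter $x$, each occurrence of $x$ in $\psi(x)$, with prefix $p$, contributes $\chi(p)z(x)$ to $z(\psi(x))$. The trace is therefore
$$T=1+\sum_{p\in P(\psi)}\chi(p).$$
The character $\chi\theta$ is $\phi$-invariant. In the same way, $z\mapsto z\circ\phi$ on $Z(\chi\theta)$ has trace
$$T'=1+\sum_{u\in P(\phi)}\chi(\theta(u)).$$

The isomorphism $Z(\chi)\to Z(\chi\theta)$, $z\mapsto z\circ\theta$, identifies this second operator with
$$z\longmapsto z\circ\iota_f\psi=\chi(f)\,(z\circ\psi)+z(f)\,(1-\chi).$$
Here $1-\chi\in Z(\chi)$, and the operator $z\mapsto z(f)(1-\chi)$ has trace $1-\chi(f)$. Hence $T'=\chi(f)T+1-\chi(f)$, that is,
$$\sum_{u\in P(\phi)}\chi(\theta(u))=\sum_{p\in P(\psi)}\chi(fp).$$

This holds for every character of $C$. By Fourier inversion, each element of $C$ has the same multiplicity in the two families, modulo the characteristic. By the choice of $\mathbb F$, the multiplicities are equal. ∎

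## 5. The key step

**Proposition 5.** *Let $\phi,\psi\in\operatorname{Aut}(F)$ have hyperbolic matrices $A,B$. Suppose that $\theta\phi=\iota_f\psi\theta$, with $\theta\in\operatorname{Aut}(\widehat F)$ and $f\in\widehat F$. Then the matrix $g\in\mathrm{GL}_2(\widehat{\mathbb Z})$ of $\theta$ maps some nonzero integer vector into $V_B$.*

*Proof.* We have $gA=Bg$, and for every $n\geq1$,
$$\theta\phi^n=\iota_{f_n}\psi^n\theta,\qquad f_n=f\,\psi(f)\cdots\psi^{n-1}(f).\tag{3}$$

**Step 1: normalisation.** We may replace $(\phi,\psi)$ by $(\phi^n,\psi^n)$, since $V_{B^n}\subset V_B$. We may multiply $\phi$ and $\psi$ by inner automorphisms of $F$, which only changes $f$. We may also replace $(\phi,\psi,\theta)$ by $(\alpha\phi\alpha^{-1},\beta\psi\beta^{-1},\beta\theta\alpha^{-1})$ with $\alpha,\beta\in\operatorname{Aut}(F)$, which is a change of integral bases.

The matrices $A^2$ and $B^2$ have determinant 1 and trace greater than 2. So we may assume that $\phi$ and $\psi$ are positive. Passing to $12k$-th powers with $k$ large, we may further assume the following.

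- The number $r$ of factors $R$ in $\psi$ is even.
- Every letter $x$ occurs at least twice in $\phi(x)$, by Lemma 3(c).
- The element $f$ lies in $\widehat K$. Indeed $B^6\equiv1\pmod 2$, so $\bar f_{12k}=\sum_{i=0}^{12k-1}B^i\bar f\equiv0\pmod2$.

**Step 2: a nearly constant itinerary for $\phi^n$.** By Lemma 3(a) and (b), some $p\in P(\psi)$ has $2w(p)=r$. Lemma 4 with $\pi=w$ gives $u\in P(\phi)$ with
$$2w(\theta(u))=2w(f)+r .$$
This $u$ is the prefix of an occurrence of some letter $x$ in $\phi(x)$. Let $u'$ be the prefix of another occurrence of $x$ in $\phi(x)$. By Lemmas 4 and 3(a), there is an integer $d\ge0$ with
$$2w(\theta(u'))=2w(f)+r-d .$$

One of the words $u,u'$ extends the other by a word containing $x$. Every letter abelianises to $(2,0)$ or $(0,2)$, and $\bar c=0$. Hence $\bar u'\ne\bar u$, and
$$v=(1-A)(\bar u'-\bar u)$$
is a nonzero integer vector. We shall show that $gv\in V_B$.

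By (2), the element $u_n=\phi^{n-1}(u)\cdots\phi(u)\,u'$ belongs to $P(\phi^n)$. Since $w\theta$ is $\phi$-invariant and $w(f_n)=nw(f)$,
$$2w(\theta(u_n))=2w(f_n)+nr-d .$$
Summing geometric series also gives
$$(1-A)\bar u_n=v+(1-A^n)\bar u,\qquad (1-B)\bar f_n=(1-B^n)\bar f .$$

**Step 3: transfer to $\psi^n$.** Write $\equiv$ for congruence modulo $(1-B^n)\widehat{\mathbb Z}^2$. Apply Lemma 4 to (3), with the $\psi^n$-invariant homomorphism
$$\pi(\gamma)=\big(w(\gamma),\ (1-B)\bar\gamma\big)\ \in\ \widehat{\mathbb Z}\times\big(\widehat{\mathbb Z}^2/(1-B^n)\widehat{\mathbb Z}^2\big).$$
We obtain $p_n\in P(\psi^n)$ with $\pi(\theta(u_n))=\pi(f_np_n)$. By Step 2 and $gA=Bg$, this says that
$$2w(p_n)=nr-d,\qquad gv\equiv(1-B)\bar p_n .$$

By Lemma 3(a), the closed itinerary of $p_n$, read cyclically, visits $\{b_+,b_-\}$ exactly $d$ times. Note that $d$ does not depend on $n$.

Cut this itinerary into $n$ consecutive itineraries for $\psi$, sharing endpoints. Call their prefixes $q_{n-1},\dots,q_0$, in that order. By (2),
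$$p_n=\psi^{n-1}(q_{n-1})\cdots\psi(q_1)\,q_0 .$$
At most $2d$ of the pieces are not pure. Two cyclically consecutive pure pieces are equal, by Lemma 3(b). So, with $q_{-1}=q_{n-1}$, we have
$$gv\equiv(1-B)\sum_{i=0}^{n-1}B^i\bar q_i\equiv\sum_{i=0}^{n-1}B^i(\bar q_i-\bar q_{i-1}),\tag{4}$$
and at most $4d$ terms of the last sum are nonzero.

**Step 4: compactness.** Let $E\subset\mathbb Z^2$ be the set of differences $\bar q-\bar q'$, where $q,q'$ are prefixes of itineraries for $\psi$. It is finite and contains $0$. The set
$$\Sigma=\Big\{\sum_{j=1}^{4d}B^{\kappa_j}e_j:\ \kappa_j\in\widehat{\mathbb Z},\ e_j\in E\Big\}\subset V_B$$
is compact. By (4), $gv\in\Sigma+(1-B^n)\widehat{\mathbb Z}^2$ for every $n$.

Given $N\geq1$, take $n$ to be the order of $B$ modulo $N$. Then $gv\in\Sigma+N\widehat{\mathbb Z}^2$. Since $N$ is arbitrary and $\Sigma$ is closed, $gv\in\Sigma$. ∎

## 6. Proof of the Theorem

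The hypothesis gives an isomorphism $\Theta:\widehat\Gamma_\phi\to\widehat\Gamma_\psi$. We have $\widehat\Gamma_\phi=\widehat F\rtimes\widehat{\mathbb Z}$, because every finite solvable quotient of $\Gamma_\phi$ factors through some $(F/N)\rtimes\mathbb Z/m$ with $N$ characteristic and $F/N$ finite solvable. The same holds for $\psi$.

The abelianisation of $\Gamma_\phi$ is $\mathbb Z\oplus\operatorname{coker}(A-1)$. A finitely generated abelian group is determined by its finite quotients, so
$$\operatorname{coker}(A-1)\cong\operatorname{coker}(B-1).\tag{5}$$

When these cokernels are finite, $\widehat F$ is the kernel of the map from either completion to its abelianisation modulo torsion. Then $\Theta$ restricts to some $\theta\in\operatorname{Aut}(\widehat F)$, and $\Theta(t)=ft^\lambda$ with $f\in\widehat F$ and $\lambda\in\widehat{\mathbb Z}^\times$. Writing $g$ for the matrix of $\theta$, we get
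$$\theta\phi=\iota_f\psi^\lambda\theta,\qquad gAg^{-1}=B^\lambda.\tag{6}$$

### The hyperbolic case

Suppose that one of the matrices, say $B$, is hyperbolic. Then the cokernels are finite and (6) holds. By Cayley–Hamilton,
$$\det A-(\operatorname{tr}A)B^\lambda+B^{2\lambda}=0 .$$
If $\lambda\notin\mathbb Z$, then also $2\lambda\notin\mathbb Z$, and applying this identity to a nonzero integer vector contradicts Lemma 1. So $\lambda\in\mathbb Z\cap\widehat{\mathbb Z}^\times=\{\pm1\}$.

Replacing $\psi$ by $\psi^{-1}$ if necessary, assume that $\lambda=1$. Then $A$ has the same characteristic polynomial as $B$, so it too is hyperbolic. Apply Proposition 5 to $\theta$, and to $\theta^{-1}$ with $\phi$ and $\psi$ exchanged. Lemma 2 then shows that $A$ and $B$ are conjugate in $\mathrm{GL}_2(\mathbb Z)$.

### The non-hyperbolic case

Suppose that neither matrix is hyperbolic. We first list the possible conjugacy classes.

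A matrix with non-real eigenvalues makes $\mathbb Z^2$ a free module of rank one over the principal ideal domain $\mathbb Z[i]$ or $\mathbb Z[e^{2\pi i/3}]$. Its class is therefore determined by its trace, which is $1$, $0$ or $-1$.

Any other non-hyperbolic matrix has eigenvalues in $\{\pm1\}$, so it is conjugate to an upper triangular matrix. Put
$$U_n=\begin{pmatrix}1&n\\0&1\end{pmatrix},\qquad D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
In determinant 1 we get $\pm U_n$, with $n\ge0$ after conjugating by $D$ if necessary. In determinant $-1$, conjugating by $U_1$ changes the corner entry by 2, which leaves the two classes of $D$ and $S$. The cokernels are as follows.

| class of $A$ | $\operatorname{coker}(A-1)$ |
|---|---|
| non-real eigenvalues, trace $1,0,-1$ | of order $1,2,3$ respectively |
| $-U_n$, $n\ge0$ | of order $4$ |
| $U_n$, $n\ge0$ | $\mathbb Z\oplus\mathbb Z/n\mathbb Z$ |
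| $S$ | $\mathbb Z$ |
| $D$ | $\mathbb Z\oplus\mathbb Z/2\mathbb Z$ |

By (5), only two kinds of coincidence remain.

*The matrices $-U_n$.* Here (6) applies. Each of $B^2$ and $B^{2\lambda}$ is a limit of powers of the other, so $B^2-1$ and $B^{2\lambda}-1$ have the same image in $\widehat{\mathbb Z}^2$. Hence $\operatorname{coker}(A^2-1)\cong\operatorname{coker}(B^2-1)$. For $-U_n$ this cokernel is $\mathbb Z\oplus\mathbb Z/2n\mathbb Z$, which determines $n$.

*The pairs $U_1,S$ and $U_2,D$.* For $n=1,2$, the group with monodromy $U_n$ maps onto the nonabelian group $(\mathbb Z/3)^2\rtimes_{U_n}\mathbb Z/3$ of order 27. Represent $S$ by $a\leftrightarrow b$, and $D$ by $a\mapsto a$, $b\mapsto b^{-1}$. In the corresponding groups $t^2$ is central, so $t$ is central in any quotient of odd order. In such a quotient $a=b$ or $b=1$ respectively, so the quotient is abelian.

Thus $A$ and $B$ are conjugate in this case too. ∎
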